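\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Large volume fibered knots from two stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oakley proved that a closed, connected, oriented 3-manifold contains hyperbolic fibered knots of arbitrarily large volume in each sufficiently large genus. We give a short proof by Dehn filling, without branched covers or curve graphs. It produces such knots from any fibered knot of positive genus by two stabilizations.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented 3-manifold. By a theorem of Alexander \cite{Alexander}, $M$ has an open book decomposition. Its binding can be made connected \cite{Myers} and hyperbolic \cite{CH}. Baker, Futer, Purcell, and Schleimer \cite{BFPS} showed that fixing the genus of a hyperbolic fibered knot in $S^3$ places no upper bound on its volume, and Oakley \cite{Oakley} extended this to every $M$. We give a simpler proof of Oakley's theorem.

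\begin{theorem}\label{main}
For each $M$ there is an integer $g_0>1$ with the following property. Given $g\geq g_0$ and $V>0$, some fibered knot $K\subseteq M$ of genus $g$ has hyperbolic complement with $\vol(M-K)>V$.
\end{theorem}

Together with \cite[Theorem 10]{HKK}, this answers a question of Hirose, Kalfagianni, and Kin on fibered double branched covers; see \cite{Oakley}.

The proof in \cite{Oakley} presents $M$ as an irregular branched cover and finds pseudo-Anosov monodromies using the curve graph and laminations. It then estimates volume through subsurface projections, the Masur--Minsky distance formula \cite{MM}, and Brock's theorem \cite{Brock}. The proofs for $S^3$ in \cite{BFPS} use either these same volume estimates or the bilipschitz models of \cite{BMNS}. We need none of these tools. Our only geometric inputs are Thurston's hyperbolization and Dehn surgery theorems, and the fact that many cusps force large volume. The argument gives a more precise statement.

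\begin{theorem}\label{precise}
Let $g\geq 2$, let $K_0\subseteq M$ be a fibered knot of genus $g-1$, and let $V>0$. Then two positive stabilizations turn $K_0$ into a hyperbolic fibered knot $K\subseteq M$ of genus $g$ with $\vol(M-K)>V$.
\end{theorem}

For instance, one may take $g_0=2$ when $M=S^3$, as in \cite{BFPS}.

\subsection{Outline of the proof}
We stabilize $K_0$ twice. The curve used for the second stabilization may be moved by any homeomorphism of the intermediate page without changing $M$ or the genus. In Section \ref{construction} we move it by a product of $n$-th powers of $k$ Dehn twists. The resulting knot complements are Dehn fillings of a manifold $E$ that does not depend on $n$, obtained by removing $2k$ curves from distinct fibers of a mapping torus. We choose the curves so that they fill and so that consecutive ones intersect. In Section \ref{volume} these two properties show that $E$ is hyperbolic. Since $E$ has $2k+1$ cusps, choosing first $k$ and then $n$ large gives hyperbolic knots of large volume.

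\subsection{Acknowledgments}
The scheme of twisting a curve by pairs of surgeries on nearby fibers and then counting cusps is due to Baker \cite[Theorem 4.1]{Baker}, who used it to find Berge knots of large volume. There the twisted curve is the knot itself, and its genus grows. Here it is a curve of stabilization, which keeps the genus fixed. The idea of varying the last stabilization appears in work of Colin and Honda \cite{CH} and Misev \cite{Misev}, and in \cite{BFPS, Oakley}. The last two papers also create volume by conjugating one factor of the monodromy. Proposition \ref{hyperbolic} is a version of a familiar argument about curves on fibers; compare \cite{LM}, \cite[Lemma 1]{Li}, and \cite{Reid}. Our contribution is to combine these ideas, using curves whose relevant properties do not depend on the monodromy of $K_0$.

\section{Background}

\subsection{Curves and Dehn Twists}
Write $S_{g,r}$ for the compact oriented surface of genus $g$ with $r$ boundary components. Curves are simple and closed. A curve is \textbf{essential} if it is neither null-homotopic nor parallel to the boundary. Geometric intersection number is denoted $i(\cdot,\cdot)$. A set of curves \textbf{fills} if each essential curve has positive intersection number with one of them. We write $T_a$ for the right-handed Dehn twist about $a$, and compose maps from right to left. We use three identities from \cite[Chapter 3]{FM}, valid up to isotopy:
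\[
fT_af^{-1}=T_{f(a)},\qquad i(T_a(b),b)=i(a,b)^2,\qquad T_aT_b(a)=b\ \text{ if } i(a,b)=1.
\]

\subsection{Open Books}
A fibered link in $M$ is the binding of an \textbf{open book} $(P,\varphi)$, where $P$ is the page and the monodromy $\varphi$ fixes $\partial P$ pointwise. The link complement is the interior of the mapping torus of $\varphi$.

Attach a 1-handle to $P$ to get an oriented surface $P'$, and extend $\varphi$ by the identity. If $a\subseteq P'$ is \emph{any} curve that crosses the co-core of the handle exactly once, then $(P',T_a\varphi)$ is again an open book for $M$ \cite{Stallings}; see also \cite[Section 2]{Etnyre}. It is called a (positive) \textbf{stabilization} of $(P,\varphi)$.

\subsection{Three-Manifolds}
By \textbf{incompressible} we mean properly embedded and $\pi_1$-injective. By \textbf{hyperbolic} we mean that the interior has a complete hyperbolic metric of finite volume. We quote four classical results. In them, $E$ is a compact, connected, orientable, irreducible 3-manifold whose boundary is a nonempty union of tori.

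\begin{theorem}[Waldhausen {\cite[Sections 3 and 5]{Waldhausen}}]\label{wald}
\leavevmode
\begin{enumerate}[(a)]
\item Let $A\subseteq S_{g,1}\times I$ be an incompressible annulus whose boundary lies in the interiors of the two ends. If $\partial A$ lies in one end, then $A$ is parallel to an annulus in that end. Otherwise $A$ is isotopic to a vertical annulus $\gamma\times I$.
\item An incompressible torus in $E$ that is homotopic into $\partial E$ is boundary parallel.
\end{enumerate}
\end{theorem}

\begin{theorem}[Thurston \cite{Thurston82}]\label{hyperbolization}
If every incompressible torus in $E$ is boundary parallel, then $E$ is hyperbolic or Seifert fibered.
\end{theorem}

The second alternative cannot occur if $E$ has at least four boundary components. In that case, a curve in the base separating two of them from the rest would lie under an incompressible torus that is not boundary parallel.

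\begin{theorem}[Thurston \cite{ThurstonNotes}; see also \cite{NZ}]\label{filling}
Suppose that $E$ is hyperbolic, and choose some of its boundary tori. Let $E_1,E_2,\dots$ be Dehn fillings of the chosen tori, with no slope used twice on any torus. Then $E_n$ is hyperbolic for large $n$, and $\vol(E_n)\to\vol(E)$.
\end{theorem}

\begin{theorem}[Adams \cite{Adams}]\label{cusps}
If $E$ is hyperbolic with $r$ cusps, then $\vol(E)\geq rv_3$, where $v_3>1$ is the volume of the regular ideal tetrahedron.
\end{theorem}

\section{Stabilization Construction}\label{construction}

Fix $g\geq2$ and a fibered knot $K_0\subseteq M$ of genus $g-1$. Let $a_1,\dots,a_{2g}$ be a chain of curves, so that consecutive curves cross once and all other pairs are disjoint. Let $P_j$ be a thin regular neighborhood of $a_1\cup\dots\cup a_j$. Thus $P_{j+1}$ is $P_j$ with a 1-handle attached, and $a_{j+1}$ runs once over this handle. The surface $S=P_{2g}$ is $S_{g,1}$, and the chain fills it. Identify $P_{2g-2}\cong S_{g-1,1}$ with the page of $K_0$, and let $\varphi$ be the monodromy, extended to $S$ by the identity. Put
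\[
b=a_{2g-1},\qquad c=a_{2g},
\]
and let $z$ be a curve just inside $P_{2g-2}$, parallel to its boundary.

Whatever $\varphi$ is, it fixes $z$ up to isotopy. The curve $z$ separates $a_{2g-2}$ from $c$, and $b$ has intersection number one with each of these. Hence $i(z,b)>0$, and in particular $z$ is essential in $S$.

Now choose curves $x_1,\dots,x_k$ as follows. Let $x_1=z$. Let $x_2,\dots,x_k$ be a walk along the chain $a_1,\dots,a_{2g-1}$ that moves to a neighboring curve at each step, visits every one of these curves, and starts and ends at $b$. By going back and forth we can make $k$ as large as we please. For $n\geq1$ define
\[
f_n=T_{x_1}^n\cdots T_{x_k}^n,\qquad \psi_n=T_{f_n(c)}\,T_b\,\varphi .
\]

\begin{lemma}\label{openbook}
The pair $(S,\psi_n)$ is an open book for $M$, obtained from that of $K_0$ by two stabilizations. Its binding $K_n$ is a fibered knot of genus $g$.
\end{lemma}

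\begin{proof}
The first stabilization is $(P_{2g-1},T_b\varphi)$. The map $f_n$ is supported in $P_{2g-1}$, so $f_n(c)$, like $c$, crosses the co-core of the last handle exactly once. Thus $(S,\psi_n)$ is a stabilization of $(P_{2g-1},T_b\varphi)$.
\end{proof}

Set $\theta=T_cT_b\varphi$ and $m=2k$. Extend $x_1,\dots,x_k$ to a bi-infinite sequence of essential curves by the rules
\[
x_{m+1-j}=T_c(x_j)\quad(1\leq j\leq k),\qquad x_{j+m}=\theta(x_j)\quad(j\in\mathbb Z).
\]
Since $\psi_n=f_nT_cf_n^{-1}T_b\varphi=f_n\,(T_cf_n^{-1}T_c^{-1})\,\theta$, we have
\begin{equation}\label{factor}
\psi_n=T_{x_1}^{n}\cdots T_{x_k}^{n}\;T_{x_{k+1}}^{-n}\cdots T_{x_m}^{-n}\;\theta .
\end{equation}

\begin{lemma}\label{curves}
We have $i(x_j,x_{j+1})>0$ for all $j\in\mathbb Z$, and the curves $x_1,\dots,x_m$ fill $S$.
\end{lemma}

\begin{proof}
For the first claim it suffices to treat $1\leq j\leq m$. It holds for $1\leq j<k$ by construction, and applying $T_c$ gives it for $k<j<m$. The two remaining cases are
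\begin{align*}
i(x_k,x_{k+1})&=i(b,T_c(b))=i(b,c)^2=1,\\
i(x_m,x_{m+1})&=i(T_c(z),T_cT_b\varphi(z))=i(z,T_b(z))=i(z,b)^2>0.
\end{align*}

For the second claim, suppose that $i(\gamma,x_j)=0$ for $1\leq j\leq m$. These $x_j$ include $a_1,\dots,a_{2g-1}$ and $T_c(b)$. In particular $T_b$ fixes $\gamma$, so
\[
i(\gamma,c)=i(T_b(\gamma),T_bT_c(b))=i(\gamma,T_c(b))=0.
\]
Thus $\gamma$ has intersection number zero with the whole chain, and is not essential.
\end{proof}

\section{Hyperbolicity and Volume}\label{volume}

Consider the mapping torus
\[
X=(S\times\mathbb R)\big/\,(p,t)\sim(\theta(p),t+m).
\]
The curves $x_j\times\{j\}$, $j\in\mathbb Z$, descend to a link $L\subseteq X$ with $m$ components. Let $E$ be $X$ minus a thin open tubular neighborhood of $L$. Then $E$ has $m+1\geq4$ boundary tori, and it does not depend on $n$.

\begin{proposition}\label{hyperbolic}
The manifold $E$ is hyperbolic.
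\end{proposition}

\begin{proof}
A sphere in $E$ bounds a ball in the irreducible manifold $X$. This ball misses $L$, because no component of $L$ is null-homotopic. So $E$ is irreducible. By Theorems \ref{hyperbolization} and \ref{wald}(b), it remains to show that any incompressible torus $Q\subseteq E$ is homotopic into $\partial E$.

Let $\widetilde E\subseteq S\times\mathbb R$ be the preimage of $E$, let $F_j=\widetilde E\cap(S\times\{j\})$, and let $F\subseteq E$ be the union of the images of the $F_j$. Each $F_j$ is $S$ cut along the essential curve $x_j$. Hence $F$ is incompressible and none of its components is an annulus. Cutting $E$ along $F$ gives $m$ \emph{blocks}. Each block is a product $S\times[j,j+1]$ with a shallow \emph{groove} removed along $x_j$ at the bottom and another along $x_{j+1}$ at the top. We identify the block with $S\times I$, so that the grooves become annuli in the two ends. The block meets $\partial E$ in its two grooves and its \emph{side} $\partial S\times I$.

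Isotope $Q$ to meet $F$ transversely in as few circles as possible. By the usual innermost disk argument, each circle is homotopically nontrivial in both $Q$ and $F$. There is at least one circle, because the blocks have free fundamental group. So $F$ cuts $Q$ into annuli, each incompressible in its block.

Let $\widetilde Q$ be a component of the preimage of $Q$ in $\widetilde E$. It consists of lifts of these annuli, joined end to end. The circles in which it meets the $F_j$ are therefore homotopic in $S\times\mathbb R$, and they project to a single isotopy class $\gamma$ of curves in $S$. Note that
\begin{equation}\label{disjoint}
i(\gamma,x_j)=0\quad\text{whenever $\widetilde Q$ meets $F_j$.}
\end{equation}

\emph{Case 1: some annulus of $\widetilde Q$ has both boundary circles on the same $F_j$.} By Theorem \ref{wald}(a) it is parallel to an annulus $A'$ in that end of its block. If $A'$ lay in $F_j$, an isotopy across the parallelism would reduce $|Q\cap F|$. So $A'$ contains the groove along $x_j$, and $\gamma=x_j$. By Lemma \ref{curves} and \eqref{disjoint}, $\widetilde Q$ misses $F_{j-1}$ and $F_{j+1}$. Thus every annulus of $\widetilde Q$ has both boundary circles on $F_j$. By the same reasoning, each is parallel to an annulus consisting of a groove and two annuli in $F_j$.

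\emph{Case 2: every annulus of $\widetilde Q$ runs from the bottom of its block to the top.} Then $\widetilde Q$ meets every $F_j$. By Lemma \ref{curves} and \eqref{disjoint}, $\gamma$ is parallel to $\partial S$. By Theorem \ref{wald}(a), each annulus is vertical, and hence parallel to the side of its block. This parallelism misses the grooves, since the curves $x_j$ are essential.

In both cases, each annulus $A$ of $Q$ has a product region $A\times I$ in its block with
\[
A\times\{0\}=A,\qquad A\times\{1\}\subseteq\partial E,\qquad \partial A\times I\subseteq F.
\]
No component of $F$ is an annulus, so a circle in $F$ cobounds at most one annulus in $F$ with a component of $\partial F$. The regions belonging to adjacent annuli of $Q$ therefore match up along $F$. Together they give a homotopy of $Q$ into $\partial E$.
\end{proof}

\begin{proposition}\label{large}
For all large $n$, the knot $K_n$ is hyperbolic and $\vol(M-K_n)>2k$.
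\end{proposition}

\begin{proof}
Put $e_j=n$ for $1\leq j\leq k$ and $e_j=-n$ for $k<j\leq m$. For each $j=1,\dots,m$, cut $X$ along the fiber at level $j$ and glue the upper side to the lower side by $T_{x_j}^{e_j}$. The point $(p,\frac12)$ is identified with $(\theta(p),m+\frac12)$, and descending from there to level $\frac12$ applies the twists at levels $m,m-1,\dots,1$ in turn. By \eqref{factor}, the result is the mapping torus of $\psi_n$, whose interior is $M-K_n$.

Each twist is supported in an annulus inside the tubular neighborhood of $L$, so the regluing is a Dehn surgery on $L$. Its slope on the $j$-th component is $\mu_j+e_j\lambda_j$, where $\mu_j$ is the meridian and $\lambda_j$ is the suitably oriented longitude given by the fiber. These slopes are distinct for distinct $n$. By Proposition \ref{hyperbolic} and Theorems \ref{filling} and \ref{cusps}, $M-K_n$ is hyperbolic for large $n$, and
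\[
\lim_{n\to\infty}\vol(M-K_n)=\vol(E)\geq(2k+1)v_3>2k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{precise} and \ref{main}]
Choose the walk in Section \ref{construction} so that $2k\geq V$. By Lemma \ref{openbook} and Proposition \ref{large}, the knot $K=K_n$ satisfies Theorem \ref{precise} once $n$ is large.

For Theorem \ref{main}, take any open book for $M$ \cite{Alexander}. Stabilizing with handles that join different boundary components, we obtain a fibered knot of some genus $h$. Two more stabilizations, the first splitting the boundary and the second rejoining it, raise the genus by one. So $M$ contains fibered knots of every genus at least $h$, and Theorem \ref{precise} applies to every $g\geq g_0=\max\{h,1\}+1$.
\end{proof}

\begin{thebibliography}{BMNS16}

\bibitem[Ada88]{Adams}
C.~C. Adams, \emph{Volumes of $N$-cusped hyperbolic 3-manifolds}, J. London Math. Soc. (2) \textbf{38} (1988), 555--565.

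\bibitem[Ale23]{Alexander}
J.~W. Alexander, \emph{A lemma on systems of knotted curves}, Proc. Nat. Acad. Sci. USA \textbf{9} (1923), 93--95.

\bibitem[Bak08]{Baker}
K.~L. Baker, \emph{Surgery descriptions and volumes of Berge knots. I. Large volume Berge knots}, J. Knot Theory Ramifications \textbf{17} (2008), 1077--1097.

\bibitem[BFPS22]{BFPS}
K.~L. Baker, D.~Futer, J.~S. Purcell, and S.~Schleimer, \emph{Large volume fibred knots of fixed genus}, arXiv:2208.02358.

\bibitem[Bro03]{Brock}
J.~F. Brock, \emph{Weil--Petersson translation distance and volumes of mapping tori}, Comm. Anal. Geom. \textbf{11} (2003), 987--999.

\bibitem[BMNS16]{BMNS}
J.~Brock, Y.~Minsky, H.~Namazi, and J.~Souto, \emph{Bounded combinatorics and uniform models for hyperbolic 3-manifolds}, J. Topol. \textbf{9} (2016), 451--501.

\bibitem[CH08]{CH}
V.~Colin and K.~Honda, \emph{Stabilizing the monodromy of an open book decomposition}, Geom. Dedicata \textbf{132} (2008), 95--103.

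\bibitem[Etn06]{Etnyre}
J.~B. Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. \textbf{5}, Amer. Math. Soc., 2006, 103--141.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[HKK22]{HKK}
S.~Hirose, E.~Kalfagianni, and E.~Kin, \emph{Volumes of fibered 2-fold branched covers of 3-manifolds}, arXiv:2208.02977.

\bibitem[Li19]{Li}
S.~Li, \emph{Low dilatation pseudo-Anosovs on punctured surfaces and volume}, arXiv:1912.13299.

\bibitem[LM86]{LM}
D.~D. Long and H.~R. Morton, \emph{Hyperbolic 3-manifolds and surface automorphisms}, Topology \textbf{25} (1986), 575--583.

\bibitem[MM00]{MM}
H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves. II. Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem[Mis21]{Misev}
F.~Misev, \emph{On families of fibred knots with equal Seifert forms}, Comm. Anal. Geom. \textbf{29} (2021), 465--482.

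\bibitem[Mye78]{Myers}
R.~Myers, \emph{Open book decompositions of 3-manifolds}, Proc. Amer. Math. Soc. \textbf{72} (1978), 397--402.

\bibitem[NZ85]{NZ}
W.~D. Neumann and D.~Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem[Oak26]{Oakley}
J.~R. Oakley, \emph{Large volume fibered knots in 3-manifolds}, Algebr. Geom. Topol. \textbf{26} (2026), 955--971; arXiv:2308.16756.

\bibitem[Rei25]{Reid}
C.~Reid, \emph{Links on incompressible surfaces and volumes}, arXiv:2505.20620.

\bibitem[Sta78]{Stallings}
J.~R. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978, 55--60.

\bibitem[Thu79]{ThurstonNotes}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979, Chapters 5 and 6.

\bibitem[Thu82]{Thurston82}
W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

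\bibitem[Wal68]{Waldhausen}
F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
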